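# Algorithmic stability beyond averaging

Claude

*Autonomous unpublished manuscript*

**Abstract.** Averaging an arbitrary algorithm over subsamples makes it stable when its output is measured in a Hilbert norm. In the supremum norm and in total variation, accurate averaging schemes cannot beat the elementary bound given by privacy. We show that nonlinear ensembles can, and we find the optimal rate in every $L_q$ norm.

Our main theorem concerns the supremum norm. Every algorithm has a modification whose error is at most four times its error on subsamples of expected size $m=pn$. On every data set, the instability of this modification is $O(p/\log m)$ times the spread of the subsampled outputs. No boundedness or tail condition is needed, and there may be infinitely many outputs.

For $q<\infty$ the rate is $p\,m^{-1/\max(q,2)}$. These rates are optimal among all estimators. In the operator norm, no estimator improves on the privacy rate $p$. However, the logarithmic rate is attainable in every Banach space if the output may be a small convex set.

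## 1 Introduction

An algorithm is stable if small perturbations of its data have little effect on its output. Since stability is hard to verify for complex algorithms, one would like to enforce it afterwards, treating the algorithm as a black box. Soloff et al. (2024a,b) showed that bagging (Breiman, 1996) achieves this for the deletion of a data point. Barber and Samworth (2026) extended the theory to general perturbations and averaging schemes, for outputs in a bounded subset of a Hilbert space.

Their motivating question is whether ensembling can enforce any desired notion of stability. They also ask about unbounded outputs, and about the trade-off between stability and closeness to the original algorithm. A notion of stability consists of a perturbation and a norm. For perturbations that erase data, we show that the answers depend sharply on the norm, and that averaging is not always the right tool.

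### 1.1 Stability outside Hilbert space

Two standard settings fall outside the Hilbert space theory.

**Example 1 (Predictions at every test point).** An algorithm returns a fitted function $\hat f$, and returns $\hat f_{-i}$ when observation $i$ is deleted. We would like to control
$$\frac1n\sum_{i=1}^n\sup_x\big(\hat f(x)-\hat f_{-i}(x)\big)^2 .$$
A supremum over test points is part of the classical definition of Bousquet and Elisseeff (2002). It covers the prediction at the deleted point itself. Guarantees for a fixed $x$, or for an average over $x$, say nothing about this quantity.

**Example 2 (Distributions).** An algorithm returns a density or a posterior distribution, and we measure changes in total variation.

Suppose each observation is kept with probability $p$. In any norm, bagging has instability $O(p)$ relative to the spread of its bags, because a given observation is rarely used. We call this the *privacy rate*. It tends to zero only if almost all of the data are left out of each fit. In a Hilbert space, bagging improves on it by the factor $(np)^{-1/2}$. We ask whether any method gives a dimension-free improvement in Examples 1 and 2.

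### 1.2 Related work

Soloff et al. (2024b) also study bagging in Banach spaces, with bounds that depend on the dimension. For distributions on $d$ points, their squared total variation bound has order $(\log d)/n$. Ma and Sun (2026) study the removal of features. Chakraborty et al. (2026) give stability-constrained minimax rates for several problems with Euclidean loss.

The closest constructions come from black-box differential privacy. Building on Fang et al. (2022), Linder et al. (2025) regularize a real-valued function by taking maxima and minima over deletions. Their error is governed by the worst deletion of several points. Steinke and Steinke (2026) give a statistical version. When each fit uses a fixed fraction of the data, it needs a failure probability exponentially small in the number of deletions. See Afzali et al. (2026) on private evaluation in high dimensions.

Step 3 of our main proof is an envelope of this kind, and is also a discrete relative of the regularization of Lasry and Lions (1986). The new ingredient is a *stable core*. This is a small set of observations, itself a stable function of the data, outside which logarithmically many adversarial deletions are harmless. It exists for every algorithm, so no tail assumption is needed. Its construction uses greedy packing, as in the sunflower lemma (Erdős and Rado, 1960), and a random threshold, as in replicable learning (Impagliazzo et al., 2022).

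Our result for $q<\infty$ is simpler. It uses a robust form of bagging (cf. Bühlmann, 2003), and adapts the nonlinear smoothing of $L_1$-valued maps developed by Cheng et al. (2026), Naor (2026) and OpenAI (2026). Our lower bounds use the fingerprinting method (Bun et al., 2014; Cai et al., 2023; Narayanan, 2023).

### 1.3 Our contributions

Section 2 defines the instability $\beta$, the spread $\sigma_p$ and the requirement that accuracy be preserved. With $m=np$ and $p$ bounded away from one, Section 3 establishes the following optimal dimension-free orders for $\beta/\sigma_p$.

| Norm on the output | Optimal order |
|---|---|
| $L_q$ with $1\le q\le2$, including total variation | $p\,m^{-1/2}$ |
| $L_q$ with $2<q<\infty$ | $p\,m^{-1/q}$ |
| Supremum norm | $p/\log m$ |
| Operator norm | $p$ |
| Arbitrary norm, with a convex set as output (worst case) | $p/\log m$ |

The third row is our main result. It shows that any algorithm can be made stable at a scale of smaller order than its own uniform error, even when each fit uses 99% of the data. The lower bounds hold for data deletion and apply to all estimators, including those designed for the model at hand.

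Section 4 returns to the examples. Section 5 shows that averaging cannot beat the privacy rate in either of them, and Section 6 discusses limitations. The remaining proofs are in Appendix A. Appendix B shows that polynomially many calls to the black box suffice.

## 2 Framework

### 2.1 Perturbations

Let $\mathcal Z$ be a data space. Let $\tau_1,\dots,\tau_n:\mathcal Z\to\mathcal Z$ be *erasures*, meaning that $\tau_i\tau_j=\tau_j\tau_i$ and $\tau_i\tau_i=\tau_i$. For $S\subseteq[n]$, write $\tau_S$ for the composition of the $\tau_i$ with $i\in S$.

**Example A (Deleting a data point).** The data form a sequence $z=(z_1,\dots,z_n)$, and $\tau_i$ replaces $z_i$ by a blank, which the algorithm ignores.

**Example B (Missing data).** Each $\tau_i$ hides a prescribed part of the data, such as a feature, a cluster or a time window. These parts may overlap.

Let $\mathcal X$ be a Banach space. The *instability* of $F:\mathcal Z\to\mathcal X$ at $z$ is
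$$\beta(F;z)=\Big(\frac1n\sum_{i=1}^n\|F(z)-F(\tau_iz)\|^2\Big)^{1/2}.$$
For a uniformly chosen erasure, $\mathbb E\,\beta(F;Z)^2$ is the stability parameter of Barber and Samworth (2026). Our upper bounds hold at every $z$. We assume measurability whenever the data are random.

### 2.2 Faithful wrappers

A *bag at rate $p\in(0,1)$* is $\tau_Uz$, where $U$ contains each index independently with probability $1-p$. Write $Q_pF(z)=\mathbb E\,F(\tau_Uz)$ and $m=np$. For a base algorithm $\mathcal A:\mathcal Z\to\mathcal X$ and $y\in\mathcal X$, define
$$R_p(z,y)=\big(\mathbb E\|\mathcal A(\tau_Uz)-y\|^2\big)^{1/2},\qquad \sigma_p(z)=\inf_{y\in\mathcal X}R_p(z,y).$$
The *spread* $\sigma_p(z)$ is finite, and is at most the radius of any ball containing the outputs.

A *wrapper* produces an algorithm $\widetilde{\mathcal A}$ whose value at $z$ is computed from $z$ and the values $\mathcal A(\tau_Sz)$. It is *$K$-faithful* if, for every $\mathcal A$,
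$$\|\widetilde{\mathcal A}(z)-y\|\le K R_p(z,y)\qquad\text{for all }z\text{ and }y.$$
Taking $y$ to be the target of estimation shows what this means. Under every data distribution, the root-mean-square error of $\widetilde{\mathcal A}$ is at most $K$ times that of $\mathcal A$ run on one bag. Bagging is $1$-faithful.

## 3 Main results

### 3.1 Preliminaries

Because erasures commute and are idempotent,
$$Q_pQ_{p'}=Q_{pp'},\qquad Q_pF(\tau_Tz)=\mathbb E[F(\tau_Uz)\mid T\subseteq U].\tag{1}$$
Consequently, if $W$ is a bag from $z$ at rate $p'$, then
$$\mathbb E\,R_p(W,y)^2=R_{pp'}(z,y)^2,\qquad R_p(\tau_Tz,y)\le(1-p)^{-|T|/2}R_p(z,y).\tag{2}$$

**Lemma 1.** *Let $E_1,\dots,E_L$ be independent events with probabilities $\pi_l\in(0,1)$, and let $f$ be a square-integrable random vector in a Euclidean space. Then*
$$\sum_{l=1}^L\frac{\pi_l}{1-\pi_l}\big|\mathbb E[f\mid E_l]-\mathbb Ef\big|^2\le\mathbb E|f-\mathbb Ef|^2 .$$

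*Proof.* Apply Bessel's inequality to the orthonormal variables $(\mathbf 1_{E_l}-\pi_l)/\sqrt{\pi_l(1-\pi_l)}$. ∎

### 3.2 Stability guarantee in the supremum norm

**Theorem 2.** *Let $\mathcal X$ be the space of bounded real functions on an arbitrary set, with the supremum norm. Let $p\le p_0<1$ and $m=np\ge2$. There is a $4$-faithful wrapper such that, for every $\mathcal A:\mathcal Z\to\mathcal X$ and every $z$,*
$$\beta(\widetilde{\mathcal A};z)\le C\,\frac{p}{\log m}\,\sigma_p(z),$$
*where $C$ depends only on $p_0$.*

The proof first finds a small core outside which any $2k$ erasures are harmless. It then makes that core stable, since otherwise $z$ and $\tau_iz$ would use different cores. Finally, it spreads the remaining variation over $k$ steps. The core has size $e^{O(k)}$, which allows $k\asymp\log m$.

*Proof.* Put $\eta=(1-p_0)/4$ and $\rho=1-\eta$, so that $\rho^2>\max(p_0,1/2)$. Fix an integer $k\ge1$, to be chosen at the end, and set
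$$D=2k,\qquad L=\lceil\eta^{-D}\rceil,\qquad M=DL,\qquad\lambda=\frac{\eta^D}{32D}.$$
Write $a=Q_\rho\mathcal A$ and $c=Q_\rho a=Q_{\rho^2}\mathcal A$. The construction does not involve $y$, and each bound below holds for every $y\in\mathcal X$.

**Step 1: a core for one data set.** For $w\in\mathcal Z$, let $\delta_w(T)=\|a(\tau_Tw)-a(w)\|$. By (2),
$$\delta_w(T)\le2\eta^{-D/2}R_\rho(w,y)\qquad\text{whenever }|T|\le D.\tag{3}$$

Call $i$ *active* at $w$ if $\tau_iw\ne w$. Choose sets $T_1,T_2,\dots$ successively. Each $T_l$ maximizes $\delta_w$ among nonempty sets of at most $D$ active indices that are disjoint from the earlier choices. Break ties lexicographically. Stop after $L$ choices, or when no active index remains. Let $J_0(w)$ be the union of the chosen sets, so that $|J_0(w)|\le M$. We claim that
$$\delta_w(T)\le\sqrt5\,R_\rho(w,y)\qquad\text{if }|T|\le D\text{ and }T\cap J_0(w)=\varnothing.\tag{4}$$

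Removing inactive indices from $T$ does not change $\tau_Tw$. We may therefore assume that $T$ is a nonempty set of active indices. Then $L$ sets were chosen, and $\delta_w(T)\le\delta_w(T_l)$ for each $l$.

Let $f=\|\mathcal A(\tau_Uw)-y\|$ for a bag at rate $\rho$. The events $E_l=\{T_l\subseteq U\}$ are independent, and each has probability at least $\eta^D\ge1/L$. By Lemma 1, some $l$ satisfies $\mathbb E[f\mid E_l]\le\mathbb Ef+\sqrt{\operatorname{Var}f}$. For this $l$, (1) gives
$$\delta_w(T_l)\le\mathbb E[f\mid E_l]+\mathbb Ef\le2\,\mathbb Ef+\sqrt{\operatorname{Var}f}\le\sqrt{5\,\mathbb Ef^2},$$
which proves (4).

**Step 2: a stable core.** Let $W$ be a bag from $z$ at rate $\rho$. Define
$$s_j(z)=\mathbb P\{j\in J_0(W)\},\qquad J_u(z)=\{j:s_j(z)>u\}\quad\text{for }u\in[\lambda,2\lambda].$$
Suppose that $|T|\le D$ and $T\cap J_u(z)=\varnothing$. Then $T$ meets $J_0(W)$ with probability at most $2\lambda D=\eta^D/16$. Also $c(\tau_Tz)-c(z)=\mathbb E[a(\tau_TW)-a(W)]$. Use (4) when $T$ misses $J_0(W)$, and (3) otherwise. By Cauchy–Schwarz and (2),
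$$\|c(\tau_Tz)-c(z)\|\le\big(\sqrt5+\tfrac12\big)R_{\rho^2}(z,y)\le3R_{\rho^2}(z,y).\tag{5}$$

Let $\omega_i(z)$ be the proportion of $u\in[\lambda,2\lambda]$ for which $J_u(z)\ne J_u(\tau_iz)$. These sets can differ at $j$ only if $u$ lies between $s_j(z)$ and $s_j(\tau_iz)$. In that case one of the two scores exceeds $\lambda$. Each score vector sums to at most $M$, so there are at most $2M/\lambda$ such indices $j$. Hence
$$\omega_i(z)\le\lambda^{-1}\sqrt{2M/\lambda}\;|s(z)-s(\tau_iz)|,$$
where $|\cdot|$ is the Euclidean norm.

Apply Lemma 1 to the indicator vector of $J_0(W)$ and the events $\{i\in U\}$. By (1), this gives $\sum_i|s(z)-s(\tau_iz)|^2\le M/\eta$. Therefore
$$\sum_{i=1}^n\omega_i(z)^2\le\frac{2M^2}{\eta\lambda^3}\le\Lambda^k\tag{6}$$
for some $\Lambda\ge2$ depending only on $\eta$. Note also that $i\notin J_u(\tau_iz)$, because $i$ is inactive in every bag from $\tau_iz$.

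**Step 3: an envelope outside the core.** For $J\subseteq[n]$ and integers $\alpha,\gamma\ge0$, define
$$H^J_{\alpha,\gamma}(z)=\min_{\substack{S\subseteq J^c\\|S|\le\alpha}}\ \max_{\substack{T\subseteq J^c\\|T|\le\gamma}}c(\tau_{S\cup T}z),\qquad G^J(z)=\frac1{k^2}\sum_{\alpha,\gamma=0}^{k-1}H^J_{\alpha,\gamma}(z).$$
Minima, maxima and inequalities between functions are pointwise. If $i\notin J$, then
$$H^J_{\alpha+1,\gamma}(z)\le H^J_{\alpha,\gamma}(\tau_iz)\le H^J_{\alpha,\gamma+1}(z).$$
The first inequality follows by absorbing $i$ into $S$, and the second by absorbing it into $T$. Summing and telescoping gives
$$\frac1{k^2}\sum_{\gamma=0}^{k-1}\big(H^J_{k,\gamma}-H^J_{0,\gamma}\big)(z)\ \le\ G^J(\tau_iz)-G^J(z)\ \le\ \frac1{k^2}\sum_{\alpha=0}^{k-1}\big(H^J_{\alpha,k}-H^J_{\alpha,0}\big)(z).$$

Now take $J=J_u(z)$. By (5), every $H^J_{\alpha,\gamma}(z)$ with $\alpha,\gamma\le k$ is within $3R_{\rho^2}(z,y)$ of $c(z)$. Since $\|c(z)-y\|\le R_{\rho^2}(z,y)$, we obtain
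$$\|G^J(z)-y\|\le4R_{\rho^2}(z,y),\qquad\|G^J(z)-G^J(\tau_iz)\|\le\frac6kR_{\rho^2}(z,y)\quad(i\notin J).\tag{7}$$

Define
$$G(z)=\frac1\lambda\int_\lambda^{2\lambda}G^{J_u(z)}(z)\,du,$$
which is a finite convex combination. If $J_u(z)=J_u(\tau_iz)$, then $i$ lies outside this set and the second bound in (7) applies. For all other $u$, apply the first bound at both $z$ and $\tau_iz$, and use $R_{\rho^2}(\tau_iz,y)\le\eta^{-1/2}R_{\rho^2}(z,y)$. This yields
$$\|G(z)-y\|\le4R_{\rho^2}(z,y),\qquad\|G(z)-G(\tau_iz)\|\le\Big(\frac6k+\frac{8\,\omega_i(z)}{\sqrt\eta}\Big)R_{\rho^2}(z,y).\tag{8}$$

**Step 4: the subsampling rate.** Let $p'=p/\rho^2$, so that $p\le p'\le2p$ and $p'<1$. Define $\widetilde{\mathcal A}=Q_{p'}G$. Let $W=\tau_Uz$ be a bag at rate $p'$, and put $f=R_{\rho^2}(W,y)$ and $R=R_p(z,y)$. By (2), $\mathbb Ef^2=R^2$. Thus (8) gives $\|\widetilde{\mathcal A}(z)-y\|\le4R$, which is faithfulness.

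Since $\tau_iW=W$ when $i\in U$, (8) also gives
$$\|\widetilde{\mathcal A}(z)-\widetilde{\mathcal A}(\tau_iz)\|\le\frac{6p'}k\,\mathbb E[f\mid i\notin U]+\frac8{\sqrt\eta}\,\mathbb E\big[f\,\omega_i(W)\mathbf 1\{i\notin U\}\big].$$
By Lemma 1, the root mean square over $i$ of $\mathbb E[f\mid i\notin U]$ is at most $R+R/\sqrt{np'}\le2R$. By Cauchy–Schwarz and (6), the squares of the last expectation sum over $i$ to at most $p'\Lambda^kR^2$. Therefore
$$\beta(\widetilde{\mathcal A};z)\le2p\Big(\frac{12}k+8\sqrt{\frac{\Lambda^k}{\eta m}}\Big)R_p(z,y).$$
Choose $k=\lceil\log m/(2\log\Lambda)\rceil$, so that $\Lambda^k\le\Lambda\sqrt m$. Taking the infimum over $y$ completes the proof. ∎

In Example A, blanks play no role in the construction. Thus $\widetilde{\mathcal A}(\tau_iz)$ is the same procedure, with the same tuning parameters, run on the remaining $n-1$ observations.

### 3.3 Other norms

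Every Banach space embeds isometrically in a space of bounded functions. The output of Theorem 2 may leave the embedded space, but it determines a small convex set inside it.

**Corollary 3.** *Let $\mathcal X$ be any Banach space, with $p,m,C$ as in Theorem 2. There is a wrapper returning a nonempty closed convex set $\mathcal K(z)\subseteq\mathcal X$ such that, for all $z$ and $y$,*
$$\sup_{x\in\mathcal K(z)}\|x-y\|\le12R_p(z,y),\qquad\beta(\mathcal K;z)\le21C\,\frac p{\log m}\,\sigma_p(z).$$
*Here $\beta$ is computed with the Hausdorff distance.*

For $q<\infty$, it is enough to trim the bags. The $\epsilon$-trimmed mean of a real random variable is the average of its quantile function over $[\epsilon,1-\epsilon]$.

**Theorem 4.** *Let $\mathcal X=L_q(\mu)$, with $1\le q<\infty$ and $\mu$ $\sigma$-finite, and let $0<\epsilon\le1/4$. Define $\widetilde{\mathcal A}(z)$ pointwise as the $\epsilon$-trimmed mean of $\mathcal A(\tau_Uz)$, for a bag at rate $p$. This wrapper is $(1-\epsilon)^{-1}$-faithful, and*
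$$\beta(\widetilde{\mathcal A};z)\le\frac2{\epsilon(1-p)^{3/2}}\;p\,m^{-1/\max(q,2)}\,\sigma_p(z).$$

### 3.4 Optimality

Set $\psi(m)=m^{-1/\max(q,2)}$ for $L_q$ norms with $q<\infty$. Set $\psi(m)=1/\log m$ for the supremum norm, and $\psi(m)=1$ for the operator norm on matrices.

**Theorem 5.** *Consider data deletion. Fix one of these classes of norms, let $K\ge1$, and put $r=1/(2K)$. There are $c,m_0>0$, depending only on $K$ and the class, with the following property.*

*Whenever $m=np\ge m_0$, there are a finite-dimensional space $\mathcal X$ in the class, a random parameter $\theta\in\mathcal X$, observations $Z=(Z_1,\dots,Z_n)$ that are i.i.d. given $\theta$, and an algorithm $\mathcal A$ such that:*

1. *$\mathbb E\,R_p(Z,\theta)^2\le r^2$;*
2. *every possibly randomized estimator $g$ with $\mathbb E\|g(Z)-\theta\|^2\le K^2r^2$ satisfies*
$$\big(\mathbb E\,\beta(g;Z)^2\big)^{1/2}\ge c\,p\,\psi(m)\,r .$$

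In this model, any $K$-faithful wrapper meets the accuracy requirement in part 2, and $\mathbb E\,\sigma_p(Z)^2\le r^2$. So the rates in Theorems 2 and 4 are optimal, whatever constant loss of accuracy is allowed.

Corollary 3 is optimal as well. In $\ell_\infty^d$, replacing a set by the centre of its smallest enclosing box increases neither its worst error nor its instability. Finally, the operator norm case shows that the sets in Corollary 3 cannot in general be replaced by points.

## 4 Stability guarantees for examples

### 4.1 Predictions (Example 1+A)

Suppose a regression algorithm, run on one bag, estimates $f_0$ with root-mean-square uniform error $r$. Theorem 2 gives a fit with error at most $4r$, and
$$\mathbb E\Big[\frac1n\sum_{i=1}^n\sup_x\big(\hat f(x)-\hat f_{-i}(x)\big)^2\Big]\le\Big(\frac{Cpr}{\log m}\Big)^2 .$$
In particular, its fitted values and leave-one-out predictions agree to $o(r)$ in root mean square as $m\to\infty$.

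The wrapper uses only convex combinations, pointwise maxima and pointwise minima of base outputs. It therefore preserves range constraints, Lipschitz bounds and monotonicity. It also maps distribution functions on $\mathbb R$ to distribution functions, and so applies to the Kolmogorov distance.

### 4.2 Distributions (Example 2+A)

Apply Theorem 4 with $q=1$ to an algorithm that returns densities. The output $f$ is nonnegative but need not integrate to one. Replace it by $f/\max(1,\|f\|_1)$, and assign any missing mass to a fixed reference density. Each operation is $2$-Lipschitz in $L_1$ and leaves densities unchanged.

The result is a density whose total variation risk, for estimating any density, is within a constant factor of the risk on one bag. For $p\le p_0$ and fixed $\epsilon$, its squared instability is $O(p/n)$ on every data set. This removes the factor $\log d$ from the bound of Soloff et al. (2024b), and requires no smoothness of the densities.

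### 4.3 Missing data (Example B)

Suppose the erased index $I$ depends on the data, with $\mathbb P\{I=i\mid Z\}\le\kappa/n$ for every $i$. Then
$$\mathbb E\|\widetilde{\mathcal A}(Z)-\widetilde{\mathcal A}(\tau_IZ)\|^2\le\kappa\,\mathbb E\,\beta(\widetilde{\mathcal A};Z)^2 .$$
All of our upper bounds thus apply to such missingness mechanisms, which the wrapper does not need to know.

## 5 Connections with privacy

In any norm, bagging satisfies
$$Q_p\mathcal A(z)-Q_p\mathcal A(\tau_iz)=p\big(\mathbb E[\mathcal A(\tau_Uz)\mid i\notin U]-\mathbb E[\mathcal A(\tau_Uz)\mid i\in U]\big).$$
Apply Lemma 1 to $\|\mathcal A(\tau_Uz)-y\|$ for the first term, and (2) for the second. For $m\ge1$, this gives
$$\beta(Q_p\mathcal A;z)\le\big(2+(1-p)^{-1/2}\big)\,p\,\sigma_p(z).$$
This is the privacy rate, and Theorem 5 shows that it is optimal in the operator norm.

Barber and Samworth (2026, Section 5) show that averaging can be far more stable than privacy suggests. That advantage disappears in $L_1$ and $L_\infty$, for every faithful averaging scheme. For a Markov kernel $Q$, write $\mathcal A_Q(z)=\int\mathcal A(w)\,Q(dw\mid z)$.

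**Proposition 6.** *Consider data deletion, and let $z$ have $n$ distinct non-blank entries. Suppose that $\mathcal A\mapsto\mathcal A_Q$ satisfies the $K$-faithfulness inequality for all bounded real-valued algorithms. Then there is an algorithm with values in the unit ball of $\ell_\infty^n$ such that*
$$\beta(\mathcal A_Q;z)\ge2p\,(1-K/\sqrt m).$$
*The same holds for an algorithm with values in the unit ball of $\ell_1^{2^n}$.*

The improvements in Examples 1 and 2 therefore require nonlinear aggregation.

## 6 Discussion

The gain in Theorem 2 is logarithmic, and Theorem 5 shows that it cannot be larger. We have not optimized the constant $C$, which is large. The implementation in Appendix B makes polynomially many calls to $\mathcal A$, but searches over $n^{O(\log m)}$ subsets. We do not know whether polynomial total running time is possible.

Some restriction on the perturbation is necessary. Let $\mathcal Z=\mathbb Z^n$, perturb by adding a random basis vector, and form a bag by adding a $\mathrm{Poisson}(t)$ number of them. Take $\mathcal A(z)=z\in\ell_\infty^n$. If $n$ is large enough relative to $t$, the root-mean-square distance from a bag to $z$ is at most $2$. A $K$-faithful wrapper then stays within $2K$ of $z$. Its $i$th coordinate must grow at average rate one along every line in direction $i$. Averaging over a large box gives $\sup_z\beta\ge1$, however large $t$ is. It would be interesting to characterize the perturbations for which Theorem 2 has an analogue.

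## Appendix A. Proofs

### A.1 Proofs of upper bounds

*Proof of Corollary 3.* Embed $\mathcal X$ isometrically in the bounded functions on its dual unit ball. For any such bounded function $v$, put
$$d(v)=\operatorname{dist}(v,\mathcal X),\qquad\Phi(v)=\{x\in\mathcal X:\|x-v\|\le2d(v)\}.$$
This set is nonempty, closed and convex. If $x\in\Phi(v)$ and $y\in\mathcal X$, then $\|x-y\|\le3\|v-y\|$. We take $\mathcal K(z)=\Phi(\widetilde{\mathcal A}(z))$. It remains to show that $\Phi$ is $21$-Lipschitz.

Let $\delta=\|v-v'\|>0$, $d'=d(v')$ and $x\in\Phi(v)$. Then $\|x-v'\|\le2d'+3\delta$. If $d'=0$, the point $v'\in\Phi(v')$ is within $3\delta$ of $x$. Otherwise choose $x_0\in\mathcal X$ with $\|x_0-v'\|\le3d'/2$, and put $t=3\delta/(d'/2+3\delta)$. By convexity, $(1-t)x+tx_0\in\Phi(v')$. Its distance from $x$ is at most $t(7d'/2+3\delta)\le21\delta$. Exchanging $v$ and $v'$ completes the proof. ∎

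*Proof of Theorem 4.* Put $q_*=\max(q,2)$ and
$$\varphi(h)=\min\Big\{1,\frac{(h-\epsilon)_+}{1-2\epsilon}\Big\}.$$
This function is $2$-Lipschitz. It satisfies $\varphi(h)\le h/(1-\epsilon)$ and $\varphi(1-h)=1-\varphi(h)$.

First suppose that $\mathcal A$ is real-valued, and fix $y\in\mathbb R$. Let $h_s(z)$ be $\mathbb P\{\mathcal A(\tau_Uz)>s\}$ for $s>y$, and $\mathbb P\{\mathcal A(\tau_Uz)\le s\}$ for $s<y$. Then
$$\widetilde{\mathcal A}(z)=y+\int\operatorname{sign}(s-y)\,\varphi(h_s(z))\,ds,\qquad\int h_s(z)\,ds=\mathbb E|\mathcal A(\tau_Uz)-y|.$$
In particular,
$$|\widetilde{\mathcal A}(z)-y|\le(1-\epsilon)^{-1}\,\mathbb E|\mathcal A(\tau_Uz)-y|.\tag{9}$$

Fix $s$, and write $h=h_s(z)$ and $h_i=h_s(\tau_iz)$. By (1) and Lemma 1,
$$h_i\le\frac h{1-p},\qquad|h_i-h|\le p,\qquad\sum_i(h_i-h)^2\le\frac p{1-p}.$$
Hence $\sum_i|h_i-h|^{q_*}\le p^{q_*-1}/(1-p)$. If $h\le(1-p)\epsilon$, then $\varphi(h)$ and all the $\varphi(h_i)$ vanish. Otherwise $1\le h/((1-p)\epsilon)$. In both cases,
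$$\Big(\sum_i|\varphi(h_i)-\varphi(h)|^{q_*}\Big)^{1/q_*}\le\kappa h,\qquad\text{where }\kappa=\frac{2p^{1-1/q_*}}{\epsilon(1-p)^{3/2}}.$$
Integrating over $s$ and using Minkowski's inequality gives
$$\Big(\sum_i|\widetilde{\mathcal A}(z)-\widetilde{\mathcal A}(\tau_iz)|^{q_*}\Big)^{1/q_*}\le\kappa\,\mathbb E|\mathcal A(\tau_Uz)-y|.\tag{10}$$

For $L_q$-valued $\mathcal A$, apply (9) and (10) pointwise and take $L_q$ norms. The $L_q$ norm of $\mathbb E|\mathcal A(\tau_Uz)-y|$ is at most $R_p(z,y)$, so (9) gives faithfulness. Since $q\le q_*$, Minkowski's inequality and (10) give
$$\Big(\sum_i\|\widetilde{\mathcal A}(z)-\widetilde{\mathcal A}(\tau_iz)\|^{q_*}\Big)^{1/q_*}\le\kappa R_p(z,y).$$
Since $q_*\ge2$, it follows that $\beta(\widetilde{\mathcal A};z)\le n^{-1/q_*}\kappa R_p(z,y)$. This is the stated bound. ∎

### A.2 Proofs of lower bounds

*Proof of Theorem 5.* All cases use a Gaussian linear model. Let $\theta\sim\mathcal N(0,I_N)$ and $Z_i=(X_i,Y_i)$, where
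$$Y_i=X_i\theta+\varepsilon_i .$$
The $X_i$ are i.i.d. matrices, the $\varepsilon_i$ are standard Gaussian vectors, and these variables and $\theta$ are independent. In each case the norm will satisfy
$$\|x\|\ge|x|/\sqrt N,\qquad|\langle x,X_i^\top\varepsilon_i\rangle|\le H_i\|x\|\quad\text{for all }x,\tag{11}$$
for some variables $H_i$ with $\mathbb EH_i^2\le h^2$.

Given $Z$, the parameter is Gaussian with precision $\Pi=I+\sum_iX_i^\top X_i$ and mean $\hat\theta=\Pi^{-1}\sum_iX_i^\top Y_i$. Therefore
$$\sum_iX_i^\top\varepsilon_i-\theta=\Pi(\hat\theta-\theta)$$
has conditional mean zero.

Let $g$ satisfy the accuracy requirement. We may assume $\mathbb E\,\beta(g;Z)^2<\infty$. By (11), $\mathbb E|g(Z)-\theta|^2\le N/4$, so $\mathbb E\langle g(Z),\theta\rangle\ge N/2$. Also, $\varepsilon_i$ is centred and independent of $(g(\tau_iZ),X_i)$. Consequently,
$$\frac N2\le\mathbb E\langle g(Z),\theta\rangle=\sum_i\mathbb E\big\langle g(Z)-g(\tau_iZ),X_i^\top\varepsilon_i\big\rangle\le nh\,\big(\mathbb E\,\beta(g;Z)^2\big)^{1/2}.\tag{12}$$
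This gives the lower bound $N/(2nh)$.

Let $\mathcal A$ return the posterior mean given the observations it receives. Conditional on the retained design matrices, its error is centred Gaussian with covariance $(I+\sum_{i\notin U}X_i^\top X_i)^{-1}$. We now choose the designs. Below, $C_1$ denotes a universal constant, and $c_0>0$ is sufficiently small in terms of $K$ and the class of norms.

*The case $q\le2$.* Take $N=1$ and $X_i=h=1/(r\sqrt m)$, which is at most one for large $m$. If $b\sim\mathrm{Bin}(n,p)$ is the bag size, the risk of $\mathcal A$ is
$$\mathbb E(1+h^2b)^{-1}\le h^{-2}\,\mathbb E(1+b)^{-1}\le(h^2m)^{-1}=r^2 .$$
The lower bound (12) equals $\frac12\,p\,m^{-1/2}r$.

*The case $2<q\le\infty$.* Take $N=d$, and let $X_i^\top$ be a uniformly random standard basis vector. Use the $L_q$ norm for the uniform probability measure on $[d]$. Then (11) holds with $h=d^{1/q}$, and (12) gives $d^{1-1/q}/(2n)$.

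The coordinates of the error have the form $\xi_j/\sqrt{1+b_j}$. Here the $\xi_j$ are independent standard Gaussians, independent of the counts $b_j\sim\mathrm{Bin}(n,p/d)$. Chernoff's bound gives $\mathbb P\{b_j<m/(2d)\}\le e^{-m/(8d)}$. For finite $q$, the risk is therefore at most
$$\big(\mathbb E|\xi_1|^q\big)^{2/q}\Big((2d/m)^{q/2}+e^{-m/(8d)}\Big)^{2/q}.$$
This is at most $r^2$ when $d=\lfloor c_0m\rfloor$. For $q=\infty$, the risk is at most
$$C_1\log(2d)\big(2d/m+d\,e^{-m/(8d)}\big).$$
This is at most $r^2$ when $d=\lfloor c_0m/\log m\rfloor$ and $m$ is large. These choices of $d$ give the claimed rates.

*The operator norm.* View $\theta$ as a $d\times d$ matrix, so that $N=d^2$. Take $Y_i=\theta v_i/\sqrt d+\varepsilon_i$ with $v_i\sim\mathcal N(0,I_d)$, and use the norm $\|x\|_{\mathrm{op}}/\sqrt d$. Then (11) holds with $H_i=|\varepsilon_i||v_i|$ and $h=d$. Thus (12) gives $d/(2n)$.

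Let $V$ be the $b\times d$ matrix whose rows are the retained $v_i$. The error is distributed as $\Gamma(I+V^\top V/d)^{-1/2}$, where $\Gamma$ is an independent standard Gaussian $d\times d$ matrix. We use two standard facts (Davidson and Szarek, 2001, Theorem II.13). First, $\mathbb E\|\Gamma\|_{\mathrm{op}}^2\le C_1d$. Second, for $b\ge d$,
$$\mathbb P\big\{s_{\min}(V)\le\sqrt b-\sqrt d-t\mid b\big\}\le e^{-t^2/2}.$$
Suppose $d\le m/32$. Take $t=\sqrt{m/32}$, and use $\mathbb P\{b<m/2\}\le e^{-m/8}$. Then $s_{\min}(V)^2\ge m/8$ except with probability $2e^{-m/64}$. The risk is at most $C_1(8d/m+2e^{-m/64})$. This is at most $r^2$ for $d=\lfloor c_0m\rfloor$ and large $m$, and then $d/(2n)\ge c_0p/4$. ∎

*Proof of Proposition 6.* Apply faithfulness with $y=0$ to the indicator of the complement of $\{\tau_Sw:S\subseteq[n]\}$. This shows that $Q(\cdot\mid w)$ is supported on subsamples of $w$.

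Let $\pi_i$ be the probability that $z_i$ is retained under $Q(\cdot\mid z)$. Apply faithfulness with $y=m$ to the algorithm that counts non-blank entries. This gives $\sum_i\pi_i\ge m-K\sqrt m$. Under $Q(\cdot\mid\tau_iz)$, the entry $z_i$ is never retained.

For $\ell_\infty^n$, let $\mathcal A(w)_j$ be $1$ if $z_j$ appears in $w$, and $-1$ otherwise. For $\ell_1^{2^n}$, map the subsamples of $z$ to distinct basis vectors, and all other inputs to zero. In both cases $\|\mathcal A_Q(z)-\mathcal A_Q(\tau_iz)\|\ge2\pi_i$. Averaging over $i$ completes the proof. ∎

## Appendix B. Polynomially many calls

**Proposition 7.** *In Theorem 2, let $\mathcal X=\ell_\infty^d$. There is a randomized wrapper $\widehat{\mathcal A}$, making a number of calls to $\mathcal A$ that is polynomial in $n$ and $\log(2d)$, such that*
$$\big(\mathbb E\|\widehat{\mathcal A}(z)-y\|^2\big)^{1/2}\le5R_p(z,y),\qquad\big(\mathbb E\,\beta(\widehat{\mathcal A};z)^2\big)^{1/2}\le C'\frac p{\log m}\,\sigma_p(z).$$
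*The polynomial and $C'$ depend only on $p_0$. The second bound holds for any coupling of the randomness used at $z$ and at $\tau_iz$.*

*Proof.* We use Nemirovski's inequality (Dümbgen et al., 2010). For independent centred vectors $V_b\in\mathbb R^N$,
$$\mathbb E\Big\|\sum_bV_b\Big\|_\infty^2\le C_1\log(2N)\sum_b\mathbb E\|V_b\|_\infty^2 .$$
Keep the notation of the proof of Theorem 2. The quantities $\eta^{-D}$, $M$ and $1/\lambda$ are polynomially bounded in $m$.

*Estimating the averages.* Fix $w$ and $r\in\{\rho,\rho^2\}$. Draw independent bags at rate $r$, with erased sets $U_0,\dots,U_B$, and put $A_b=\mathcal A(\tau_{U_b}w)$. For every $|T|\le D$, estimate $Q_r\mathcal A(\tau_Tw)$ by
$$A_0+\frac1B\sum_{b=1}^B(1-r)^{-|T|}\,\mathbf 1\{T\subseteq U_b\}\,(A_b-A_0).$$
By (1), this is unbiased given $U_0$. Let $\xi$ be the largest error over all $T$ and all coordinates. Nemirovski's inequality gives
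$$\mathbb E\xi^2\le C_2\,B^{-1}\eta^{-2D}\log\big(2d(n+1)^D\big)\,R_r(w,y)^2$$
for a universal $C_2$. A polynomial $B$ therefore ensures $\mathbb E\xi^2\le R_r(w,y)^2/(16n)^2$.

*The resulting ideal wrapper.* Run Step 1 with these estimates of $a$. Each estimated displacement is within $2\xi$ of the true one, so (4) acquires an extra term $4\xi$. In Step 2, include the simulation randomness in the probability defining $s_j$. Then (5) still holds with constant $3$, since $\sqrt5+\frac12+\frac14<3$. The proof of (6) is unchanged. Steps 3 and 4 thus define a deterministic wrapper $\widetilde{\mathcal A}$ with the guarantees of Theorem 2.

*Simulating it.* We have $\widetilde{\mathcal A}(z)=\mathbb E\,G^{J_u(W)}(W)$, where $W$ is a bag at rate $p'$ and $u$ is uniform on $[\lambda,2\lambda]$. Draw $W$ and $u$. Estimate $s(W)$ by the frequencies $\hat s$ from $B'$ independent runs, and threshold at $u$ to obtain $\widehat J$. Then
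$$\mathbb P\{\widehat J\ne J_u(W)\mid W\}\le\lambda^{-1}\sum_j\mathbb E\big[|\hat s_j-s_j(W)|\;\big|\;W\big]\le\lambda^{-1}\sqrt{nM/B'} .$$

Let $\widehat G$ be $G^{\widehat J}(W)$ evaluated with estimated values of $c$. The envelope is $1$-Lipschitz in those values. By (2), it also satisfies $\|G^J(W)-y\|\le\eta^{-D/2}R_{\rho^2}(W,y)$ for every $J$. A polynomial $B'$ therefore gives
$$\mathbb E\|\widehat G-G^{J_u(W)}(W)\|^2\le R_p(z,y)^2/n^2 .$$

Let $\widehat{\mathcal A}(z)$ be the average of polynomially many independent copies of $\widehat G$. By (7) and Nemirovski's inequality, we can ensure
$$\mathbb E\|\widehat{\mathcal A}(z)-\widetilde{\mathcal A}(z)\|^2\le4R_p(z,y)^2/n^2 .$$
Apply this at $z$ and at each $\tau_iz$. Both claims follow from the triangle inequality, (2), and $1/n=p/m\le p/\log m$. ∎
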